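# A short proof of the Lange–Stadler theorem on affine functions on Alexandrov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lange and Stadler proved that a finite-dimensional Alexandrov space embeds canonically into a product $Y\times\mathbb R^m$ whose Euclidean factor accounts for all measurable affine functions. We give a short proof of their full result, including openness, uniqueness and the curvature bound for $Y$. It rests on the symmetry of a four-point identity for gradient curves.

## 1. The theorem

Geodesics are minimizing and have constant speed, possibly zero. A map to a Euclidean space is *affine* if its composition with every geodesic is affine. Throughout, $X$ is a complete Alexandrov space of finite dimension $n\ge1$ and curvature $\ge\kappa$, possibly with boundary. We write $|xy|$ for distance and $X^\circ=X\setminus\partial X$ for the interior.

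**Theorem A.** *There are a geodesic space $Y$, an integer $m\le n$ and an isometric embedding $i=(\pi,F):X\to Y\times\mathbb R^m$ with the following properties.*

- **(a)** *The map $\pi$ is surjective.*
- **(b)** *Every Lipschitz affine function on $X$ has the form $\hat f\circ F$ with $\hat f:\mathbb R^m\to\mathbb R$ affine. Every Lipschitz affine function on $Y$ is constant.*
- **(c)** *Every isometry of $X$ extends uniquely to an isometry of $Y\times\mathbb R^m$.*
- **(d)** *The map $i$ is open on an open neighbourhood of the regular points.*

*These properties determine $m$, $Y$ and $i$ up to isometry. Moreover, $i(B(x,r))=B(i(x),r)$ whenever $B(x,r)\subset X^\circ$.*

**Theorem B.** *The completion $\bar Y$ is an Alexandrov space of curvature $\ge\kappa$ and dimension $n-m$.*

**Theorem C.** *Every affine function on $X$ that is measurable for the $n$-dimensional Hausdorff measure is Lipschitz.*

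### Previous work

These are Theorems 1.3, 1.4 and 1.2 of Lange and Stadler [LaS], apart from the last sentence of Theorem A. That sentence is a quantitative form of their remark that $i$ is open on $X^\circ$. To my knowledge, theirs is the only proof in the literature.

Earlier, Mashiko [M] and Alexander and Bishop [AB] obtained product splittings under additional hypotheses, such as empty boundary. Lytchak and Schroeder [LyS] constructed the embedding for CAT($\kappa$) spaces and remarked that an analogue holds for lower curvature bounds. Like [LaS], we use their definitions of $F$ and $Y$.

### What is new

The contribution is the proof. Each main step of [LaS] is replaced by a direct argument.

| Step | In [LaS] | Here |
|---|---|---|
| The Lipschitz norm is Euclidean | Quasigeodesics, to show that the slope is constant | Symmetry of identity (2) |
| Triangle inequality in $Y$ | Splitting of tangent cones, then the argument of [LyS] | A discriminant |
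| Openness | Hausdorff continuity of fibres, convexity of the interior, two applications of invariance of domain | One minimization |
| Curvature bound | Convexity of the regular set [P1], small convex neighbourhoods, globalization for incomplete spaces [P3] | Ordinary globalization on complete convex subsets |
| Local regularity of measurable functions | Density theorem, analysis of level sets, regularity of continuous concave functions | One volume count |

Our main tool is the gradient flow, which is also the first step in the construction of quasigeodesics [P2]. No result about affine functions is quoted, and no splitting theorem is applied.

Several ideas are borrowed. Lemma 1 is known in substance; compare [AB] and [P2, §1.3]. The left side of (2) is twice the quasilinearization of Berg and Nikolaev [BN], and Lytchak [L] uses the associated bilinear form to study product decompositions. Lemma 5 follows the pattern of the gradient-flow proof of the splitting theorem [AKP]. Radial contraction of sets of positive measure, used in §6, also appears in [LaS].

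## 2. Standard facts

We use the following facts, together with three volume estimates stated in §6.

**Structure** ([BGP], [BBI, Ch. 10]). The space $X$ is proper. The tangent cone $T_x$ is the cone over the compact space of directions $\Sigma_x$. For $n\ge2$, $\Sigma_x$ is an $(n-1)$-dimensional Alexandrov space of diameter at most $\pi$. By definition, $x$ is interior if $T_x=\mathbb R$ (for $n=1$), or if all points of $\Sigma_x$ are interior (for $n\ge2$). The set $X^\circ$ is open. It contains the *regular* points, those with $T_x=\mathbb R^n$, and these are dense.

For $v,w\in T_x$ put $\langle v,w\rangle=|v||w|\cos\angle(v,w)$. If geodesics $\gamma,\eta$ leave $x$ with velocities $v,w$, then
$$\varepsilon^{-2}|\gamma(\varepsilon)\eta(\varepsilon)|^2\to|v|^2-2\langle v,w\rangle+|w|^2\qquad(\varepsilon\downarrow0).$$

**Differentials** ([AKP], [KLP, Lecture 3]). Semiconcavity is tested along geodesics, with no condition at the boundary. A function $h$ that is Lipschitz and semiconcave near $x$ has a differential $d_xh:T_x\to\mathbb R$. It is Lipschitz, positively homogeneous and concave. The chain rule $(h\circ\alpha)^+=dh(\alpha^+)$ holds for right derivatives. The first variation formula says that
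$$d_x(\operatorname{dist}_z^2)(v)=-2\max_\eta\,\langle\eta^+(0),v\rangle,\tag{1}$$
where $\eta:[0,1]\to X$ runs over the geodesics from $x$ to $z$.

**Gradient curves** ([AKP], [KLP, Lectures 3–4]). The gradient $\nabla_xh$ is the unique $v\in T_x$ with $d_xh\le\langle v,\cdot\rangle$ and $d_xh(v)=|v|^2$. For a short time there is a *gradient curve* from $x$, that is, a Lipschitz curve $\alpha$ with $\alpha^+=\nabla_\alpha h$.

If $h$ is concave and $L$-Lipschitz on $X$, then $|\nabla h|\le L$, and gradient curves are unique, $L$-Lipschitz and defined for all $t\ge0$. In this case the time-one map $\Phi_h:X\to X$ is $1$-Lipschitz.

**Globalization** ([BGP], [AKP]). Let $\kappa\le0$. A complete length space has curvature $\ge\kappa$ if and only if it satisfies the *four-point comparison*: for any four distinct points, the three $\kappa$-comparison angles at any one of them sum to at most $2\pi$. It suffices to check this locally.

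Closed convex subsets and products of such spaces again have curvature $\ge\kappa$, and dimension is additive under products. All nonempty open subsets of such a space have the same Hausdorff dimension. If this is finite, the space is proper and geodesic.

## 3. The four-point identity

**Lemma 1.** *If $h$ and $-h$ are Lipschitz and semiconcave near $x\in X^\circ$, then $d_xh=\langle\nabla_xh,\cdot\rangle$.*

*Proof.* The function $\varphi=d_xh$ is both concave and convex, hence affine. It suffices to write it as $\langle v,\cdot\rangle$, since such a $v$ satisfies the definition of the gradient. We use induction on $n$. For $n=1$ we have $T_x=\mathbb R$, and the claim is clear.

Let $n\ge2$ and $\psi=\varphi|_{\Sigma_x}$. A unit-speed geodesic $\sigma$ in $\Sigma_x$ spans a flat sector in $T_x$, on which $\varphi$ is linear. Thus
$$\psi(\sigma(t))=a\cos t+b\sin t.$$
In particular, $\psi$ and $-\psi$ are Lipschitz and semiconcave.

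Let $\xi$ be a maximum point of $\psi$. By induction, $d_\xi\psi=\langle u,\cdot\rangle$ for some $u$. Maximality gives $|u|^2=d_\xi\psi(u)\le0$. So $b=0$ for every geodesic starting at $\xi$, which means that
$$\psi(\zeta)=\psi(\xi)\cos|\xi\zeta|\qquad\text{for all }\zeta\in\Sigma_x.$$
Taking any $\zeta\ne\xi$ and using maximality again gives $\psi(\xi)\ge0$. Hence $v=\psi(\xi)\,\xi$ works. ∎

For Theorem A we need the next proposition only for $U=X^\circ$ and Lipschitz functions. The general form is used for Theorem C.

**Proposition 2.** *Let $U\subset X^\circ$ be open and dense. Let $V$ be the space of affine functions $X\to\mathbb R$ that are locally Lipschitz on $U$. Then there is a symmetric bilinear form $f\cdot g$ on $V$ such that*
$$g(\alpha(t))-g(\alpha(0))=t\,(f\cdot g)$$
*for every $f$-gradient curve $\alpha:[0,t]\to U$. Every $f\in V$ is Lipschitz on $X$, with optimal constant $\|f\|=\sqrt{f\cdot f}$.*

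*Proof.* Let $\eta:[0,1]\to X$ be any geodesic from $w\in U$ to $z\in X$. Since $f$ is affine, Lemma 1 gives
$$\langle\nabla_wf,\eta^+(0)\rangle=f(z)-f(w).\tag{$*$}$$
By (1), the right derivative of $\tau\mapsto|z\,\alpha(\tau)|^2$ is therefore $2f(\alpha(\tau))-2f(z)$. Subtract the same expression for a second point $z'$ and integrate. With $x=\alpha(0)$ and $x'=\alpha(t)$, we get
$$|x'z|^2+|xz'|^2-|xz|^2-|x'z'|^2=2t\,\bigl(f(z')-f(z)\bigr)\qquad(z,z'\in X).\tag{2}$$

The left side is unchanged when the pairs $(x,x')$ and $(z,z')$ are exchanged. So if $\beta:[0,s]\to U$ is a $g$-gradient curve from $z$ to $z'$, and $s,t>0$, then
$$\frac{g(x')-g(x)}{t}=\frac{f(z')-f(z)}{s}.$$
The left side is linear in $g$ and independent of $\beta$ and $s$. The right side is linear in $f$ and independent of $\alpha$ and $t$. Their common value is thus a symmetric bilinear form $f\cdot g$.

Taking $g=f$ and letting $t\to0$ gives
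$$f\cdot f=d_xf(\nabla_xf)=|\nabla_xf|^2\qquad\text{for every }x\in U.$$
By $(*)$, it follows that $|f(z)-f(x)|\le\|f\|\,|xz|$ for $x\in U$ and $z\in X$. For arbitrary $y,z\in X$ we obtain
$$|f(y)-f(z)|\le\|f\|\,(|xy|+|xz|).$$
Letting $x\to y$ within $U$ shows that $f$ is $\|f\|$-Lipschitz. No smaller constant works, because $|\nabla_xf|=\|f\|$ on $U$. ∎

## 4. Proof of Theorem A

Fix $o\in X$, and let $H$ be the space of Lipschitz affine functions vanishing at $o$. Proposition 2, with $U=X^\circ$, makes $H$ an inner product space.

**Lemma 3.** *We have $m:=\dim H\le n$. The map $F:X\to H$ defined by*
$$F(x)\cdot g=g(x)\qquad(g\in H)$$
*is affine and $1$-Lipschitz. If $B(x,r)\subset X^\circ$, $f\in H$ and $\|f\|<r$, then $F(\Phi_f(x))=F(x)+f$.*

*Proof.* First replace $H$ by an arbitrary finite-dimensional subspace $H'$. The resulting map $F:X\to H'$ is affine, and
$$\|F(x)-F(y)\|=\sup_{\|g\|\le1}\bigl(g(x)-g(y)\bigr)\le|xy|.$$
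If $f\in H'$ and $\|f\|<r$, the $f$-gradient curve from $x$ stays in $B(x,r)$ up to time $1$. Proposition 2 then gives $F(\Phi_f(x))=F(x)+f$.

So the Lipschitz image $F(X)$ contains a ball of $H'$, and hence $\dim H'\le n$. Thus $\dim H\le n$, and we may take $H'=H$. ∎

**Lemma 4.** *The function $\rho(x,y)=\sqrt{|xy|^2-\|F(x)-F(y)\|^2}$ is a pseudometric on $X$.*

*Proof.* We use only that $F$ is affine and $1$-Lipschitz. Let $p\in X$, and let $\gamma:[0,1]\to X$ be a geodesic from $x$ to $y$. Put
$$D(t)=|p\,\gamma(t)|^2,\qquad P(t)=\|F(p)-F(\gamma(t))\|^2,\qquad u=D-P.$$
Then $D$ is Lipschitz, and $P$ is a polynomial of degree at most two.

Fix $t\in(0,1)$ at which $D$ is differentiable, and fix $\lambda\in\mathbb R$. Let $v$ be the initial velocity of $\varepsilon\mapsto\gamma(t+\lambda\varepsilon)$. By (1), some geodesic $\eta:[0,1]\to X$ from $\gamma(t)$ to $p$ satisfies $\lambda D'(t)=-2\langle\eta^+(0),v\rangle$. Hence
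$$\lim_{\varepsilon\downarrow0}\varepsilon^{-2}|\eta(\varepsilon)\,\gamma(t+\lambda\varepsilon)|^2=D(t)+\lambda D'(t)+\lambda^2|xy|^2.$$
Since $F$ is affine, we also have
$$\varepsilon^{-2}\|F(\eta(\varepsilon))-F(\gamma(t+\lambda\varepsilon))\|^2=P(t)+\lambda P'(t)+\lambda^2\|F(x)-F(y)\|^2.$$
Subtracting, and using that $F$ is $1$-Lipschitz, we find
$$u(t)+\lambda u'(t)+\lambda^2\rho(x,y)^2\ge0\qquad\text{for all }\lambda\in\mathbb R.$$

The discriminant is therefore nonpositive, so $|u'|\le2\rho(x,y)\sqrt u$ almost everywhere. Thus $\sqrt{u+\delta}$ is $\rho(x,y)$-Lipschitz for every $\delta>0$. Letting $\delta\to0$ gives $|\rho(p,y)-\rho(p,x)|\le\rho(x,y)$. ∎

Let $\pi:X\to Y$ be the quotient map onto the metric space defined by $\rho$. Then $i=(\pi,F):X\to Y\times H$ is an isometric embedding, and **(a)** holds. Along a geodesic $\gamma:[0,1]\to X$ we have
$$\rho(\gamma(s),\gamma(t))=|s-t|\,\rho(\gamma(0),\gamma(1)).$$
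So $\pi$ maps geodesics to geodesics, and $Y$ is a geodesic space.

From now on we regard $X$ as a subset of $Y\times H$ and write $(y,h)+f=(y,h+f)$. The notation $B(x,r)$ still refers to balls in $X$. In Lemma 3, the map $\Phi_f$ moves $x$ by at most $\|f\|$ and changes its $H$-coordinate by $f$. It therefore leaves the $Y$-coordinate unchanged. This proves
$$x+f\in X\qquad\text{whenever }B(x,r)\subset X^\circ\text{ and }\|f\|<r.\tag{3}$$

**Proof of (b).** For $f\in H$ we have $f(x)=F(x)\cdot f$, which proves the first assertion. If $g$ is a Lipschitz affine function on $Y$, then $f=g\circ\pi-g(\pi(o))$ lies in $H$. For $x\in X^\circ$ and small $t>0$, (3) gives
$$0=f(x+tf)-f(x)=t\|f\|^2.$$
So $g$ is constant.

**Proof of (d) and of the statement about balls.** Let $B(x,r)\subset X^\circ$, and let $q\in Y\times H$ satisfy $|xq|<r$. We must show that $q\in X$. The set
$$W=\{w\in X:\ |xw|+|wq|=|xq|\}$$
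is compact, contains $x$, and lies in $B(x,r)$. Choose $w\in W$ closest to $q$.

By (a), $q=z+f$ for some $z\in X$ and $f\in H$. Let $\gamma:[0,1]\to X$ be a geodesic from $w$ to $z$. Then $c(t)=\gamma(t)+tf$ is a geodesic from $w$ to $q$ in $Y\times H$, since both its components are geodesics. As $w\in X^\circ$, (3) shows that $c(t)\in X$ for small $t$, and then $c(t)\in W$. Since $|c(t)\,q|=(1-t)|wq|$, minimality forces $q=w$.

**Uniqueness.** Let $i'=(\pi',F'):X\to Y'\times\mathbb R^{m'}$ be an isometric embedding satisfying (a), (b) and (d). After a translation, $F'(o)=0$. Geodesics in a product project to geodesics, so $F'$ is affine. Define a linear map
$$\theta:\mathbb R^{m'}\to H,\qquad(\theta e)(x)=\langle F'(x),e\rangle.$$
It is onto by (b). Clearly $\|\theta e\|\le|e|$. Equality holds because, by (d), $i'(X)$ contains a short segment parallel to $e$. So $\theta$ is an isometry and $m'=m$.

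For all $e$ we have
$$\theta F'(x)\cdot\theta e=(\theta e)(x)=F(x)\cdot\theta e,$$
so $\theta\circ F'=F$. Consequently $|\pi'(x)\pi'(y)|=\rho(x,y)$. By (a), the rule $j(\pi'(x))=\pi(x)$ defines an isometry $j:Y'\to Y$, and $(j\times\theta)\circ i'=i$.

**Proof of (c).** If $g$ is an isometry of $X$, then $i\circ g$ satisfies (a), (b) and (d). The uniqueness just proved gives an isometry $G$ of $Y\times H$ with $G\circ i=i\circ g$.

To see that $G$ is unique, it suffices to show that a point $(y,h)$ is determined by its distances to the points of $X$. Fix $x\in X^\circ$. By (3), these distances determine
$$|y\,\pi(x)|^2+\|h-F(x)-f\|^2$$
for all small $f$. The term linear in $f$ determines $h$. The distances from $y$ to all points of $\pi(X)=Y$ are then determined, and hence so is $y$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

**Lemma 5.** *For $f\in H$, the set $X_f=\{x\in X: x+f\in X\}$ is closed and convex.*

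*Proof.* It is closed because $X$ is complete, and hence closed in $Y\times H$.

Let $x\in X_f$, and let $\sigma:[0,1]\to X$ be a geodesic from $x$ to $x+f$. Along $\sigma$ we have
$$|\nabla f|\le\|f\|=|\sigma^+|,\qquad\langle\nabla f,\sigma^+\rangle\ge df(\sigma^+)=\|f\|^2.$$
So $\sigma^+=\nabla f$, and therefore $\Phi_f(x)=x+f$.

Now let $w$ lie on a geodesic between $x,y\in X_f$. The map $\Phi_f$ is $1$-Lipschitz and preserves the distance between $x$ and $y$. So $\Phi_f(w)$ lies on a geodesic from $x+f$ to $y+f$ and divides it in the same ratio. As $F$ is affine, $F(\Phi_f(w))=F(w)+f$. Since $\Phi_f$ moves $w$ by at most $\|f\|$, we conclude that $w+f=\Phi_f(w)\in X$. ∎

If $m=0$, then $Y=X$. If $Y$ is a point, then $m=n$ by (d). In both cases Theorem B is clear. Otherwise, by (d), $X$ contains the product of a short geodesic in $Y$ and a short segment in $H$. This flat rectangle forces $\kappa\le0$.

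For $\varepsilon,\lambda>0$ put
$$C_\varepsilon=\bigcap_{\|f\|\le\varepsilon}X_f,\qquad C_{\varepsilon,\lambda}=\{(y,\lambda h):(y,h)\in C_\varepsilon\}\subset Y\times H.$$
Rescaling the $H$-coordinate is bi-Lipschitz and preserves geodesics. By Lemma 5, $C_{\varepsilon,\lambda}$ is therefore complete and geodesic.

Let $x\in C_\varepsilon$. The fibre $Z=F^{-1}(F(x))$ is closed and convex in $X$, and $\pi$ embeds it isometrically into $Y$. Hence $\pi(Z)\times H$ has curvature $\ge\kappa$. If $w\in C_\varepsilon$ and $|wx|<\varepsilon$, then $w+(F(x)-F(w))\in Z$, so $\pi(w)\in\pi(Z)$. Thus a neighbourhood of $(\pi(x),\lambda F(x))$ in $C_{\varepsilon,\lambda}$ lies in $\pi(Z)\times H$.

So $C_{\varepsilon,\lambda}$ satisfies the four-point comparison locally, and hence globally. Letting $\lambda\to0$, we obtain the comparison in $\pi(C_\varepsilon)$. These sets increase as $\varepsilon\downarrow0$. By (3) their union contains $\pi(X^\circ)$, which is dense in $\bar Y$. Therefore the complete length space $\bar Y$ has curvature $\ge\kappa$.

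Finally, $X$ contains an open ball of $Y\times H$. Being complete, it contains the corresponding ball of $\bar Y\times H$. So $\bar Y\times H$ has dimension $n$, and $\dim\bar Y=n-m$. ∎

## 6. Proof of Theorem C

Rescale so that $\kappa\ge-1$. Let $\mu$ be the $n$-dimensional Hausdorff outer measure, normalized so that the Euclidean unit ball has measure $1$. We use three standard estimates.

1. As $s\to0$, we have $\mu(B(p,s))\le(1+o(1))s^n$ uniformly in $p$. This is Bishop's inequality [BBI, Thm. 10.6.8].
2. At a regular point $x$, we have $\mu(B(x,s))=(1+o(1))s^n$. This follows from the almost isometric charts of [BGP, §9].
3. Let $E\subset B(p,r)$ and $0<t\le1$. Send each $z\in E$ to $\gamma(t)$, where $\gamma:[0,1]\to X$ is a chosen geodesic from $p$ to $z$. By triangle comparison, this map multiplies distances by at least $tr/\sinh r$. So its image has measure at least $(tr/\sinh r)^n\mu(E)$.

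Let $f$ be a measurable affine function. By Proposition 2, it suffices to show that $f$ is Lipschitz near each regular point $x$.

Fix $\delta\in(0,1)$ with $(1-\delta)^n>\frac23$ and $(1+\delta)^n<\frac43$. By estimates 1 and 2, we can choose $r$ small, and then $M$ large, so that
$$\mu\bigl(B(p,(1+\delta)s)\bigr)<\tfrac43s^n\qquad(p\in X,\ 0<s\le r)$$
and the set $E=\{z\in B(x,(1-\delta)r):|f(z)|\le M\}$ satisfies
$$(r/\sinh r)^n\mu(E)>\tfrac23r^n.$$

Let $p\ne q$ lie in $B(x,\delta r/4)$, and put $t=|pq|/(\delta r)<\frac12$. Then $E\subset B(p,r)$. Since $f$ is affine, the map in estimate 3 sends $E$ into the measurable set
$$G_p=\{w\in B(p,tr):\ |f(w)-(1-t)f(p)|\le tM\}.$$
Hence $\mu(G_p)>\frac23(tr)^n$. The same holds for the analogous set $G_q$.

Both sets lie in $B(p,(1+\delta)tr)$, whose measure is less than $\frac43(tr)^n$. So they have a common point. This gives $(1-t)|f(p)-f(q)|\le2tM$, and therefore
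$$|f(p)-f(q)|\le\frac{4M}{\delta r}\,|pq|.\qquad∎$$

## References

[AB] S. Alexander, R. Bishop, *A cone splitting theorem for Alexandrov spaces*, Pacific J. Math. 218 (2005), 1–15.

[AKP] S. Alexander, V. Kapovitch, A. Petrunin, *Alexandrov Geometry: Foundations*, AMS, 2024; arXiv:1903.08539.

[BBI] D. Burago, Yu. Burago, S. Ivanov, *A Course in Metric Geometry*, AMS, 2001.

[BGP] Yu. Burago, M. Gromov, G. Perelman, *A. D. Alexandrov spaces with curvature bounded below*, Russian Math. Surveys 47:2 (1992), 1–58.

[BN] I. D. Berg, I. G. Nikolaev, *Quasilinearization and curvature of Aleksandrov spaces*, Geom. Dedicata 133 (2008), 195–218.

[KLP] V. Kapovitch, N. Lebedeva, A. Petrunin, *Lectures on Alexandrov spaces with curvature bounded below*, arXiv:2607.12842.

[LaS] C. Lange, S. Stadler, *Affine functions on Alexandrov spaces*, Math. Z. 289 (2018); arXiv:1611.08682.

[L] A. Lytchak, *A question of Ulam and a theorem of de Rham*, arXiv:2610.00200.

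[LyS] A. Lytchak, V. Schroeder, *Affine functions on CAT(κ)-spaces*, Math. Z. 255 (2007); arXiv:math/0410421.

[M] Y. Mashiko, *A splitting theorem for Alexandrov spaces*, Pacific J. Math. 204 (2002), 445–458.

[P1] A. Petrunin, *Parallel transportation for Alexandrov space with curvature bounded below*, Geom. Funct. Anal. 8 (1998), 123–148.

[P2] A. Petrunin, *Semiconcave functions in Alexandrov's geometry*, Surveys in Differential Geometry XI (2007); arXiv:1304.0292.

[P3] A. Petrunin, *A globalization for non-complete but geodesic spaces*, Math. Ann. 366 (2016); arXiv:1208.3155.
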